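\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title[Propagation of regularity for the generalized BOZK equation]
{A short proof of the propagation of regularity for the dispersive
generalized Benjamin--Ono--Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freire, Mendez and Ria\~no proved that solutions of the dispersive generalized
Benjamin--Ono--Zakharov--Kuznetsov equation propagate, with infinite speed,
the extra Sobolev regularity in $x$ that the data have on a right half-plane,
and that they gain derivatives locally. We give a short and elementary proof
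of their theorem. It consists of one energy estimate, in which each dyadic
frequency carries its own weight. It needs no induction on the regularity, no
commutator expansions, no pseudo-differential calculus and no approximation by
smooth solutions.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the initial value problem
\begin{equation}\label{BOZK}
\left\{\begin{aligned}
&\partial_tu-D_x^{1+\alpha}u_x+u_{xyy}+uu_x=0,\qquad (x,y)\in\R^2,\ t>0,\\
&u(x,y,0)=u_0(x,y).
\end{aligned}\right.
\end{equation}
Here $D_x^\beta$ and $J_x^\beta$ are the Fourier multipliers with symbols
$|\xi|^\beta$ and $(1+\xi^2)^{\beta/2}$, where $\xi$ is the variable dual to
$x$. As $\alpha$ goes from $0$ to $1$, the equation passes from the
Benjamin--Ono--Zakharov--Kuznetsov (BOZK) equation to the
Zakharov--Kuznetsov (ZK) equation.

High frequencies travel rapidly to the left under this flow, so singularities
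of $u_0$ located on the left should never be seen on the right. Isaza, Linares
and Ponce discovered this \emph{propagation of regularity} for the generalized
KdV equation \cite{ILP1} and extended it to the Benjamin--Ono equation
\cite{ILP2}. Kenig, Linares, Ponce and Vega \cite{KLPV} treated fractional
regularity. Mendez studied fractional dispersion \cite{M1} and the ZK equation
\cite{M2}, and Nascimento \cite{Na} obtained the integer case for the BOZK
equation. The result for \eqref{BOZK} is due to Freire, Mendez and Ria\~no
\cite{FMR}.

To state it, let $0\le\alpha<1$ and $\sigma>s_\alpha:=(17-2\alpha)/12$. By
\cite[Theorem 1.1]{FMR}, each $u_0\in H^\sigma(\R^2)$ generates a unique
solution
\begin{equation}\label{class}
u\in C([0,T];H^\sigma(\R^2))\cap L^1([0,T];W^{1,\infty}(\R^2)),
\qquad T=T(\|u_0\|_{H^\sigma})>0 .
\end{equation}
This fact serves only to name the solution in the following statement, which
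is \cite[Theorem 1.2]{FMR}.

\begin{theorem}\label{main}
Let $0\le\alpha<1$, $\sigma>s_\alpha$, $u_0\in H^\sigma(\R^2)$, and let $u$ be
the solution \eqref{class}. Suppose that for some $s>s_\alpha$ and
$x_0\in\R$,
\begin{equation}\label{hyp}
A_s:=\|J_x^su_0\|_{L^2((x_0,\infty)\times\R)}<\infty .
\end{equation}
Then, for $v\ge0$, $\tau>\epsilon>0$ and $0<r\le s$,
\begin{equation}\label{concl}
\begin{split}
&\sup_{0\le t\le T}\int_\R\int_{x_0+\epsilon-vt}^\infty(J_x^ru)^2\,dx\,dy\\
&\quad+\int_0^T\!\!\int_\R\int_{x_0+\epsilon-vt}^{x_0+\tau-vt}
\Big((D_x^{\frac{1+\alpha}2}J_x^su)^2+(\partial_yJ_x^su)^2\Big)\,dx\,dy\,dt\le c,
\end{split}
\end{equation}
where $c$ depends only on $\alpha,\sigma,s,\epsilon,\tau,v,T$,
$\|u_0\|_{H^\sigma}$ and $A_s$.

If also $A_{s'}<\infty$ for $s'=s+\frac{1-\alpha}2$, then for $0<r\le s'$,
\begin{equation}\label{concl2}
\begin{split}
&\sup_{0\le t\le T}\int_\R\int_{x_0+\epsilon-vt}^\infty(J_x^ru)^2\,dx\,dy\\
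&\quad+\int_0^T\!\!\int_\R\int_{x_0+\epsilon-vt}^{x_0+\tau-vt}
\Big((J_x^{s+1}u)^2+(\partial_yJ_x^{s'}u)^2\Big)\,dx\,dy\,dt\le c',
\end{split}
\end{equation}
where $c'$ depends on the same quantities, with $A_{s'}$ in place of $A_s$.
\end{theorem}

Our aim is to give a simple proof of Theorem \ref{main}. The argument yields
the following more general statement at no extra cost.

\begin{theorem}\label{general}
Let $\alpha>-1$, $s\ge1$, $T>0$, and let $u\in C([0,T];H^1(\R^2))$ solve
\eqref{BOZK} in the sense of distributions, with
\[
B:=\|u\|_{L^\infty_TH^1}+\|u\|_{L^\infty_TL^\infty}+\|u_x\|_{L^1_TL^\infty}<\infty .
\]
If \eqref{hyp} holds, then \eqref{concl} holds for $v\ge0$, $\tau>\epsilon>0$
and $0\le r\le s$, with
\[
c=C(\alpha,s,\epsilon,\tau,v,T,B)\,(1+A_s^2).
\]
The same is true with $J_x^{s+\frac{1+\alpha}2}u$ in place of
$D_x^{\frac{1+\alpha}2}J_x^su$.
\end{theorem}

The proof in \cite{FMR} follows the scheme of \cite{ILP1,KLPV}, as does the
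recent work of Garz\'on and Ria\~no \cite{GR} on Benjamin-type equations. One
estimates $\chi J_x^su$ for a cutoff $\chi$. Since $\chi$ vanishes on the
left, the errors cannot be controlled by this quantity. They are controlled by
the smoothing effect at a lower regularity on a larger set, which leads to an
induction on $s$. In \cite{FMR} each step calls on the Ginibre--Velo
expansion, on commutator estimates of Kato--Ponce and Calder\'on type, and on
pseudo-differential calculus.

We use instead the energy
\[
E(t)=\sum_{N\text{ dyadic}}\int_{\R^2}w_N(x)\,(P_Nu)^2\,dx\,dy ,
\]
where $P_N$ localizes to $|\xi|\sim N$. The weight $w_N$ is increasing and
positive. It is at most of size $N^2$ on the left, and of size $N^{2s}$ on the
right. Both $w_N$ and $w_N'$ vary on the scale $N^{-1/2}$, which is much longer
than the wavelength $N^{-1}$. At frequency $N$ they therefore behave like
constants. Each error is then either a small fraction of the smoothing term at
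the same frequency or is controlled by $E$, and one application of Gronwall's
lemma reaches any $s$.

The ingredients have classical sources. The weighted energy identity is Kato's
\cite{Ka}, and Lemma \ref{disp} is a frequency-localized substitute for the
commutator formulas of \cite{GV,KMR}. Lemma \ref{comm} is a pointwise form of
a standard paraproduct estimate \cite{Bo,BCD}. Lemma \ref{loc} is the usual
pseudolocality of Fourier multipliers, and it plays the role of the
localization formulas of \cite{FMR}. Weighted sums of dyadic energies appear
in \cite{KT}. Our $E$ is a Sobolev norm of variable order, in the spirit of
Unterberger \cite{Un}, with weights that are temperate in the sense of
H\"ormander \cite{Ho}. The contribution of this note is the choice of $w_N$ and
the resulting one-step argument, which we have not found in the literature.

\begin{remark}
The width $\tau$ is not listed among the arguments of $c$ in \cite{FMR}, but
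the dependence on it is unavoidable. Otherwise, taking $s=\sigma$ and letting
$\tau\to\infty$ and $x_0\to-\infty$, we would get
$J_x^{\sigma+(1+\alpha)/2}u(t_0)\in L^2(\R^2)$ for almost every $t_0$. Theorem
\ref{general}, applied to the solution $u(-x,y,t_0-t)$ with $x_0\to-\infty$,
would then give the same regularity to every $u_0\in H^\sigma$.
\end{remark}

Section \ref{S:not} fixes the notation. Section \ref{S:pre} contains two
lemmas on dyadic projections and the definition of the weights. The energy
inequality at one frequency is proved in Section \ref{S:kato}, and it is summed
in Section \ref{S:proof}. The appendix belongs to the local theory. It bounds
$B$ in terms of $\|u_0\|_{H^\sigma}$, and is needed only to express the
constants of Theorem \ref{main} through the data.

\section{Notation}\label{S:not}

We write $\|f\|$ for the norm of $L^2(\R^2)$, and $\|f\|_I$ for the norm of
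$L^2(I\times\R)$ when $I$ is an open interval. For a distribution $f$,
$\|f\|_I<\infty$ means that its restriction to $I\times\R$ is in $L^2$.
Multipliers and convolutions act in $x$ only, unless stated otherwise, and we
often suppress $y$. For a function $k$ on $\R$ we set $k_{(N)}(z)=Nk(Nz)$.

The letters $N,M$ range over $\{1,2,4,\dots\}$. Fix an even
$\varphi\in C_c^\infty(\R)$ that is nonincreasing on $[0,\infty)$, equals $1$
on $[-1,1]$ and vanishes outside $(-2,2)$. Put
$p(\xi)=\varphi(\xi)-\varphi(2\xi)$. Let $S_N$ have symbol $\varphi(\xi/N)$,
and let $P_1=S_1$. For $N\ge2$ let $P_N$ have symbol $p(\xi/N)$, which vanishes
unless $N/2<|\xi|<2N$. Then $P_Nf=K_{(N)}*f$ for $N\ge2$, with $K$ a real
Schwartz function. Moreover $f=\sum_NP_Nf$ and
$\sum_NN^2\|P_Nf\|^2\lesssim\|f\|_{H^1}^2$.

As usual, $[P_N,u]f=P_N(uf)-uP_Nf$. The constants implicit in $\lesssim$ never
depend on $N$, on $M$, or on the parameter $L$ introduced below.

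\section{Preliminaries}\label{S:pre}

\subsection{Commutator estimate}

Let $\Phi(z)=|K(z)|+|zK'(z)|$.

\begin{lemma}\label{comm}
If $u\in H^1(\R^2)$, $u_x\in L^\infty$ and $N\ge8$, then almost everywhere
\[
\big|[P_N,u]u_x\big|\lesssim\|u_x\|_{L^\infty}\sum_{M\ge N/4}\Phi_{(N)}*|P_Mu| .
\]
\end{lemma}

\begin{proof}
Write $u=\ell+h$, where $\ell=S_{N/8}u$ and $h=\sum_{M\ge N/4}P_Mu$. The
spectra of $\ell_x$ and $\ell\ell_x$ lie in $|\xi|\le N/2$, so $P_N$
annihilates both. Hence $[P_N,u]\ell_x=P_N(h\ell_x)$. An integration by parts
gives
\begin{align*}
[P_N,u]h_x&=\int K_{(N)}(z)\big(u(x-z)-u(x)\big)h_x(x-z)\,dz\\
&=\int(K_{(N)})'(z)\big(u(x-z)-u(x)\big)h(x-z)\,dz-P_N(hu_x).
\end{align*}
Since $|u(x-z)-u(x)|\le|z|\|u_x\|_{L^\infty}$ and
$\|\ell_x\|_{L^\infty}\lesssim\|u_x\|_{L^\infty}$, each of the three terms
obtained is bounded by $C\|u_x\|_{L^\infty}\Phi_{(N)}*|h|$.
\end{proof}

\subsection{Localized regularity}

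The next lemma translates between local Sobolev norms and dyadic sums.

\begin{lemma}\label{loc}
Let $m\ge0$, $d>0$ and $f\in L^2(\R^2)$. Let $I$ be an open interval and
$I_d=\{x:\dist(x,I)<d\}$. Then, with constants depending only on $m$ and $d$,
\begin{align}
\sum_NN^{2m}\|P_Nf\|_I^2&\lesssim\|J_x^mf\|_{I_d}^2+\|f\|^2,\label{loc1}\\
\|D_x^\beta J_x^rf\|_I^2&\lesssim\sum_NN^{2m}\|P_Nf\|_{I_d}^2+\|f\|^2
\qquad(\beta,r\ge0,\ \beta+r\le m).\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
Consider multipliers $T_N$, $N\ge2$, with symbols $q_N(\xi/N)$, where the $q_N$
are supported in $1/4\le|\xi|\le4$ and are bounded in every $C^k$ uniformly in
$N$. The supports of the symbols have bounded overlap, so by Plancherel's
theorem
\begin{equation}\label{orth}
\sum_N\|T_NG\|^2\lesssim\|G\|^2,\qquad
\Big\|\sum_NT_NG_N\Big\|^2\lesssim\sum_N\|G_N\|^2 .
\end{equation}
Moreover, if $H$ vanishes on $I_d\times\R$, then for all integers $j,n\ge0$,
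\begin{equation}\label{far}
\|T_NH\|_I\lesssim_{j,n}N^{-j}\|J_x^{-2n}H\| .
\end{equation}
Indeed, let $k_N(z)=N\check q_N(Nz)$ be the kernel of $T_N$, and let
$\zeta(z)=1-\varphi(4z/d)$. On $I\times\R$ we have
\[
T_NH=(\zeta k_N)*H=\big((1-\partial_z^2)^n(\zeta k_N)\big)*J_x^{-2n}H .
\]
The last kernel is $O(N^{-j})$ in $L^1$, because $\zeta$ vanishes for
$|z|\le d/4$ and the $\check q_N$ are bounded in the Schwartz space.

For \eqref{loc1}, take $q_N=p(\xi)(N^{-2}+\xi^2)^{-m/2}$. Write $J_x^mf=G+H$,
where $G$ equals $J_x^mf$ on $I_d\times\R$ and $0$ elsewhere. Then
$N^mP_Nf=T_NG+T_NH$ for $N\ge2$, and $\|J_x^{-2n}H\|\le\|f\|+\|G\|$ if
$2n\ge m$. Now apply \eqref{orth}, and \eqref{far} with $j=1$. The term $N=1$
is at most $\|f\|^2$.

For \eqref{loc2}, take
\[
q_N=N^{\beta+r-m}\big(\varphi(\xi/2)-\varphi(4\xi)\big)|\xi|^\beta(N^{-2}+\xi^2)^{r/2}.
\]
Write $N^mP_Nf=G_N+H_N$, with $G_N=\mathbf 1_{I_d}N^mP_Nf$. As
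$\varphi(\xi/2)-\varphi(4\xi)=1$ on the support of $p$,
\[
D_x^\beta J_x^rf=D_x^\beta J_x^rP_1f+\sum_{N\ge2}T_NG_N+\sum_{N\ge2}T_NH_N .
\]
The first term is $O(\|f\|)$ in $L^2$, and the second is bounded by
\eqref{orth}. For the third, use $\|H_N\|\le N^m\|f\|$ and \eqref{far} with
$n=0$ and $j\ge m+1$.
\end{proof}

\subsection{Weighted functions}\label{S:w}

Fix $s\ge1$, $d>0$ and $L\ge1$. Let $\theta(x)=\min\{1,(x-d)_+\}$, and define
\[
g_N(x)=\frac N{1+|x|}\Big(1+\min\{N,L\}^{1/2}\,\theta(x)\Big)^{2s-2},
\qquad w_N(x)=\int_{-\infty}^xg_N^2 .
\]
The truncation $L$ makes the energy finite a priori, and will be sent to
infinity. Put $\rho(z)=(1+|z|)^{2s-1}$. With constants depending only on $s$
and $d$, we have:
\begin{itemize}
\item[(i)] $g_N(x+z)\le\rho(\sqrt Nz)\,g_N(x)$ and
$w_N(x+z)\le\rho(\sqrt Nz)^2\,w_N(x)$;
\item[(ii)] $w_N\lesssim(N/M)^2w_M$ if $M\ge N/4$;
\item[(iii)] $w_N+g_N^2\lesssim N^2\min\{N,L\}^{2s-2}$ on $\R$, and
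$w_N\lesssim N^2$ on $(-\infty,d]$;
\item[(iv)] $w_N(x)\gtrsim N^{2s}$ and $g_N(x)^2\gtrsim N^{2s}(1+x)^{-2}$ if
$x\ge2d$ and $N\le L$.
\end{itemize}
For (i), note that $\theta$ is nonnegative and $1$-Lipschitz. Thus
\[
1+\lambda\theta(x+z)\le(1+\lambda|z|)(1+\lambda\theta(x))\qquad(\lambda\ge0).
\]
Together with $1+|x|\le(1+|z|)(1+|x+z|)$, this gives the bound for $g_N$, and
integration gives the bound for $w_N$. Property (ii) follows from
$\min\{N,L\}\le4\min\{M,L\}$. Properties (iii) and (iv) hold because
$\theta\le1$ everywhere, $\theta=0$ for $x\le d$, and
$\theta\ge\min\{1,d/2\}$ for $x\ge3d/2$.

\section{Kato's smoothing effect}\label{S:kato}

We first show that the nonlocal dispersion has a favorable sign at each high
frequency. The idea is to write it as an average of difference quotients.

\begin{lemma}\label{disp}
Let $\alpha>-1$ and $c_0=\frac124^{-1-\alpha}$. There is $N_1=N_1(\alpha,s)$
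such that, if $N\ge N_1$ and $f\in L^2(\R^2)$ is real with spectrum in
$N/2\le|\xi|\le2N$, then
\[
2\int w_Nf\,D_x^{1+\alpha}f_x\,dx\,dy\le-c_0N^{1+\alpha}\|g_Nf\|^2 .
\]
\end{lemma}

\begin{proof}
The odd function $b(\xi)=\xi(|\xi|^{1+\alpha}-2c_0)$ is nonnegative and
increasing on $[1/4,\infty)$. Hence
\[
\psi(\xi)=\varphi(\xi/2)\,\frac d{d\xi}\Big[(1-\varphi(4\xi))\,b(\xi)\Big]
\]
is even, nonnegative and in $C_c^\infty$. Write
$\psi(\xi)=\int\mu(z)\cos(z\xi)\,dz$, with $\mu$ a real even Schwartz function.
For $1/2\le|\xi|\le2$,
\[
\xi|\xi|^{1+\alpha}=2c_0\xi+\int_0^\xi\psi=2c_0\xi+\int\mu(z)\frac{\sin z\xi}z\,dz .
\]
After rescaling by $N$, this says that
\[
N^{-1-\alpha}D_x^{1+\alpha}f_x=2c_0f_x+\int\mu_{(N)}(z)\,\frac{f(x+z)-f(x-z)}{2z}\,dz .
\]
Abbreviate $w=w_N$ and $g=g_N$, so that $w'=g^2$. Multiply by $2wf$, integrate,
and change $x$ to $x+z$ in the term containing $f(x-z)$. We obtain
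\begin{equation}\label{Q}
2N^{-1-\alpha}\int wf\,D_x^{1+\alpha}f_x\,dx\,dy=-2c_0\|gf\|^2-Q,
\end{equation}
where
\[
Q=\iiint\mu_{(N)}(z)\,\frac{w(x+z)-w(x)}z\,f(x)f(x+z)\,dx\,dy\,dz .
\]
The difference quotient equals $g(x')^2$ for some $x'$ between $x$ and $x+z$.
By (i), both $g(x')/g(x)$ and $g(x')/g(x+z)$ lie between $\rho(\sqrt Nz)^{-1}$
and $\rho(\sqrt Nz)$. Therefore
\[
\Big|\frac{w(x+z)-w(x)}z-g(x)g(x+z)\Big|\le\big(\rho(\sqrt Nz)^2-1\big)\,g(x)g(x+z).
\]
If the quotient is replaced by $g(x)g(x+z)$, then $Q$ becomes
$\int(\mu_{(N)}*(gf))\,gf\,dx\,dy$. This is nonnegative by Plancherel's
theorem, since $\psi\ge0$. The Cauchy--Schwarz inequality, applied to the
error, now gives
\[
Q\ge-\|gf\|^2\int|\mu(z)|\big(\rho(z/\sqrt N)^2-1\big)\,dz .
\]
The last integral tends to $0$ as $N\to\infty$, by dominated convergence. Once
it is at most $c_0$, the lemma follows from \eqref{Q}.
\end{proof}

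Now let $u$ be as in Theorem \ref{general}, and take $d=\epsilon/3$ in
Subsection \ref{S:w}. In the rest of this section and in the proof of Theorem
\ref{general}, constants may depend on $\alpha,s,\epsilon,\tau,v,T$ and $B$. We
pass to the moving frame $U(x,y,t)=u(x+x_0-vt,y,t)$, in which
\begin{equation}\label{U}
\partial_tU-D_x^{1+\alpha}U_x+U_{xyy}+(U+v)U_x=0 .
\end{equation}
Set $U_N=P_NU$, $\Lambda(t)=\|U_x(t)\|_{L^\infty}$, and
\[
e_N(t)=\|w_N^{1/2}U_N\|,\qquad F_N(t)=N^{1+\alpha}\|g_NU_N\|^2+\|g_N\partial_yU_N\|^2 .
\]

\begin{prop}\label{kato}
There is $N_0=N_0(\alpha,s,v,B)$ such that, for $N\ge N_0$, the function
$e_N^2$ is $C^1$ and satisfies
\begin{equation}\label{one}
\frac d{dt}e_N^2+\frac{c_0}2F_N\le C\Lambda\,e_N\sum_{M\ge N/4}\frac NM\,e_M
\qquad\text{for a.e. }t\in[0,T].
\end{equation}
\end{prop}

\begin{proof}
By \eqref{U}, $U_N\in C([0,T];H^1)\cap C^1([0,T];H^{-1})$. Also $w_N$ and
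$w_N'$ are bounded. Hence $e_N^2$ is $C^1$, with derivative
$2\langle\partial_tU_N,w_NU_N\rangle$, and no regularization is needed. Apply
$P_N$ to \eqref{U} and integrate by parts to get
\begin{align*}
\frac d{dt}e_N^2={}&2\int w_NU_N\,D_x^{1+\alpha}\partial_xU_N-\|g_N\partial_yU_N\|^2
+\int(U+v)g_N^2U_N^2\\
&+\int U_xw_NU_N^2-2\int w_NU_N\,[P_N,U]U_x .
\end{align*}
Choose $N_0\ge\max\{8,N_1\}$ with $c_0N_0^{1+\alpha}\ge2(B+v)$. By Lemma
\ref{disp}, the first three terms add up to at most $-\frac{c_0}2F_N$. The
fourth is at most $\Lambda e_N^2$. For the fifth, Minkowski's inequality, (i)
and (ii) give, for $M\ge N/4$,
\[
\big\|w_N^{1/2}\,\big(\Phi_{(N)}*|U_M|\big)\big\|
\le\|w_N^{1/2}U_M\|\int\Phi(z)\rho(z/\sqrt N)\,dz\lesssim\frac NM\,e_M .
\]
Lemma \ref{comm} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{S:proof}

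\subsection{Proof of Theorem \ref{general}}

Let $E=\sum_Ne_N^2$ and $F=\sum_NF_N$. By (iii),
$E\lesssim L^{2s-2}\|U\|_{H^1}^2$, so $E$ is bounded on $[0,T]$ for each $L$.
By (iii) and \eqref{loc1} with $I=(d,\infty)$, its initial value is bounded
uniformly in $L$:
\[
E(0)\lesssim\sum_NN^2\|U_N(0)\|^2+\sum_NN^{2s}\|U_N(0)\|_{(d,\infty)}^2\lesssim1+A_s^2 .
\]
For the finitely many $N<N_0$, (iii) gives $e_N^2+F_N\lesssim1$. For
$N\ge N_0$ we integrate \eqref{one} in time and sum, using
\begin{equation}\label{schur}
\sum_{N\ge N_0}\sum_{M\ge N/4}\frac NM\,e_Ne_M
=\sum_{j\ge-2}2^{-j}\sum_{N\ge N_0}e_Ne_{2^jN}\le8E .
\end{equation}
The outcome is
\[
E(t)+\int_0^tF\,dt'\lesssim1+A_s^2+\int_0^t\Lambda E\,dt' .
\]
Since $\int_0^T\Lambda\le B$, Gronwall's lemma gives
$\sup_tE+\int_0^TF\lesssim1+A_s^2$, uniformly in $L$. We keep the terms with
$N\le L$, apply (iv), and let $L\to\infty$. This yields
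\begin{gather*}
\sup_{0\le t\le T}\sum_NN^{2s}\|P_NU\|_{(2d,\infty)}^2\lesssim1+A_s^2,\\
\int_0^T\sum_N\Big(N^{2s+1+\alpha}\|P_NU\|_{(2d,\tau+d)}^2
+N^{2s}\|P_NU_y\|_{(2d,\tau+d)}^2\Big)\,dt\lesssim1+A_s^2 .
\end{gather*}
Recall that $3d=\epsilon$. We apply \eqref{loc2} at each time:
\begin{itemize}
\item with $f=U$, $m=s$ and $I=(\epsilon,\infty)$, to bound $J_x^rU$ for
$0\le r\le s$;
\item with $f=U$, $m=s+\frac{1+\alpha}2$ and $I=(\epsilon,\tau)$, to bound
$D_x^{\frac{1+\alpha}2}J_x^sU$ and $J_x^{s+\frac{1+\alpha}2}U$;
\item with $f=U_y$, $m=s$ and $I=(\epsilon,\tau)$, to bound
$\partial_yJ_x^sU$.
\end{itemize}
In the original variables these are the assertions of the theorem. \qed

\subsection{Proof of Theorem \ref{main}}

We have $\sigma,s>s_\alpha>1$ and $H^\sigma(\R^2)\subset L^\infty$. Hence
Theorem \ref{general} applies to every solution in the class \eqref{class},
whatever the length of its time interval, and gives \eqref{concl}. Applied with
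$s'$ in place of $s$ it gives \eqref{concl2}, because
$s'+\frac{1+\alpha}2=s+1$. Finally, the local existence time
$T(\|u_0\|_{H^\sigma})$ may be taken no larger than the time $T_0$ of
Proposition \ref{apriori} below. That proposition bounds $B$ in terms of
$\|u_0\|_{H^\sigma}$, so the constants have the stated form. \qed

\section{Appendix: size of the local solution}

A bound of the following kind is part of the construction of the solution in
\cite{FMR}. We include a proof so as not to rely on it. The method is the
short-time Strichartz argument of \cite{KT,KK}.

\begin{prop}\label{apriori}
Let $0\le\alpha<1$ and $\sigma>s_\alpha$. There is
$T_0=T_0(\|u_0\|_{H^\sigma})\in(0,1]$ such that every solution in the class
\eqref{class} with $T\le T_0$ satisfies
\[
\|u\|_{L^\infty_TH^\sigma}\lesssim\|u_0\|_{H^\sigma},\qquad
\|\nabla u\|_{L^1_TL^\infty}\le1 .
\]
\end{prop}

\begin{proof}
Let $X(t)=\int_0^t\|\nabla u\|_{L^\infty}$ and
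$Y(t)=\sup_{[0,t]}\|u\|_{H^\sigma}$. Let $Q_N$ be defined like $P_N$, with the
modulus of the full frequency in place of $|\xi|$. The proof of Lemma
\ref{comm}, with convolutions in both variables, gives
\[
\|[Q_N,u]u_x\|\lesssim\|\nabla u\|_{L^\infty}\sum_{M\ge N/4}\|Q_Mu\|
\]
for $N\ge8$. For $N\le4$ this is trivial, since the left side is
$O(\|u_x\|_{L^\infty}\|u\|)$. It follows that
\[
\frac d{dt}\|Q_Nu\|^2\lesssim\|\nabla u\|_{L^\infty}\|Q_Nu\|\sum_{M\ge N/4}\|Q_Mu\| .
\]
Multiply by $N^{2\sigma}$, sum as in \eqref{schur}, and use Gronwall's lemma to
obtain
\begin{equation}\label{Y}
Y(t)\lesssim\|u_0\|_{H^\sigma}e^{CX(t)} .
\end{equation}

Let $W(t)$ be the linear group of \eqref{BOZK}. We use the Strichartz estimate
\begin{equation}\label{str}
\|W(t)P_N\phi\|_{L^{12/5}([0,1];L^\infty)}\lesssim N^{-\frac{1+2\alpha}{12}}\|P_N\phi\| .
\end{equation}
For $N\ge4$ this is due to Ribaud and Vento
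\cite[Proposition 3.2, with $\theta=1$]{RV}, whose $\alpha$ is our $1+\alpha$.
For $N\le2$, evaluate the Gaussian integral in the frequency dual to $y$. This
bounds the kernel of $W(t)S_4^2$ by
$C\int_{|\xi|\le8}|t\xi|^{-1/2}d\xi\lesssim|t|^{-5/6}$ for $0<|t|\le1$, and the
usual $TT^*$ argument gives \eqref{str}.

Let $t\le\min\{T,1\}$. On $[0,t]$, the function $P_N\nabla u$ is
$O(N^{1-\sigma}Y(t))$ in $L^2$. It solves the linear equation with source
$-\frac12P_N\partial_x\nabla(u^2)$, which is $O(N^{2-\sigma}Y(t)^2)$ in $L^2$
because $H^\sigma$ is an algebra. Divide $[0,t]$ into $N$ equal intervals. On
each of them use H\"older's inequality, Duhamel's formula and \eqref{str}.
Adding the results, we get
\begin{align*}
\int_0^t\|P_N\nabla u\|_{L^\infty}
&\lesssim(t/N)^{\frac7{12}}N^{-\frac{1+2\alpha}{12}}N^{2-\sigma}\big(Y(t)+Y(t)^2\big)\\
&=t^{\frac7{12}}N^{\frac{16-2\alpha}{12}-\sigma}\big(Y(t)+Y(t)^2\big).
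\end{align*}
The exponent of $N$ is negative, so $X(t)\lesssim t^{7/12}(Y(t)+Y(t)^2)$. By
\eqref{Y}, there is therefore $T_0(\|u_0\|_{H^\sigma})\in(0,1]$ such that
$X(t)\le1$ and $t\le T_0$ imply $X(t)\le1/2$. Since $X$ is continuous and
$X(0)=0$, we conclude that $X(T)\le1$. Then \eqref{Y} bounds $Y(T)$.
\end{proof}

\end{document}
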